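\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Om}{\Omega}
\newcommand{\rat}{{\mathrm{rat}}}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hom}{Hom}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}

\begin{document}
\title{Prescribed cocycles, prescribed ergodic theory, and $\Z^d$ subshifts with both}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Clark and Sadun found a free, minimal, uniquely ergodic $\Z^2$ subshift whose first cohomology is just $\Z^2$. We determine, for every $d\ge2$, the full range of the first cohomology of such subshifts together with its Ruelle-Sullivan map. Every countable torsion-free abelian group $G\supset\Z^d$ occurs, with every homomorphism $G\to\R^d$ that is the identity on $\Z^d$, and the cohomology can be made equal to $\bigwedge^kG$ in all degrees $k<d$. The measurable dynamics can be prescribed as well, subject only to a necessary condition on rational eigenvalues. In particular, every free ergodic $\Z^d$ action has a strictly ergodic model with no non-trivial continuous cocycles into discrete groups. We also disprove the conjecture of Clark and Sadun on shears.
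\end{abstract}
\maketitle

\section{Introduction and statement of results}

This paper is about which groups arise as the first cohomology $H^1(X)$ of a free, minimal $\Z^d$ action on a Cantor set $X$, and about how the Ruelle-Sullivan map $RS:H^1(X)\to\R^d$ can behave. Kellendonk and Putnam \cite{KP}, and then Giordano, Putnam and Skau \cite{GPS1}, conjectured that the image of $RS$ is always dense. Clark and Sadun \cite{CS} refuted this by showing that Frank's direct product variation tiling gives a uniquely ergodic $\Z^2$ subshift with $H^1=\Z^2$.

The group $H^1(X)$ is countable and torsion-free, and it contains a copy of $\Z^d$, given by the constant cocycles, on which $RS$ is the identity. We show that for $d\ge2$ there are no other restrictions.

\begin{dfn}
An {\bf admissible pair} $(G,\tau)$ consists of a countable torsion-free abelian group $G\supset\Z^d$ and a homomorphism $\tau:G\to\R^d$ that is the identity on $\Z^d$. A $\Z^d$ action on a Cantor set $X$ {\bf realizes} $(G,\tau)$ if it is free, minimal and uniquely ergodic, and there is an isomorphism $G\to H^1(X)$ that takes $\Z^d$ to the corresponding constant cocycles and carries $\tau$ to $RS$. The realization is {\bf exact} if the cup product map $\bigwedge^kG\to H^k(X)$ is bijective for $k<d$ and injective for $k=d$.
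\end{dfn}

\begin{thm}\label{range}
For $d\ge2$, every admissible pair has an exact realization by a subshift of $\{0,1\}^{\Z^d}$.
\end{thm}

The theorem of Clark and Sadun is the case $G=\Z^d$, $d=2$. Theorem \ref{range} shows that every countable subgroup of $\R^d$ containing $\Z^d$ is the image of $RS$ for some subshift. It also gives, in each dimension, a subshift with the cohomology of the $d$-torus in all degrees below $d$. This cannot be extended to degree $d$, since integration maps $H^d(X)$ onto a dense subgroup of $\R$. For the same reason the theorem fails for $d=1$.

The closest earlier realization results are due to Giordano, Putnam and Skau. In \cite{GPS2} they show that free odometers give, as $H^1$, all dense subgroups of $\Q^d$ that contain $\Z^d$. In \cite{GPS3} they announce a Bratteli-Vershik model with prescribed $H^1$ when $d=2$ and $\tau(G)$ is dense. They carry out its algebraic part and defer the dynamics to a later paper. Our method is different. It needs neither hypothesis, but it does not produce a Bratteli-Vershik model.

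We deduce Theorem \ref{range} from a stronger statement. The Jewett-Krieger theorem, extended to $\Z^d$ by Weiss \cite{W}, says that every free ergodic action has a minimal, uniquely ergodic model. We find exactly which pairs $(G,\tau)$ such models can have. Let $G_\rat$ be the group of $g\in G$ having a positive multiple in $\Z^d$.

\begin{thm}\label{main}
Let $d\ge2$, let $(G,\tau)$ be admissible, and let $T$ be a free ergodic measure-preserving action of $\Z^d$ on a standard probability space $(Z,\nu)$. The following are equivalent:
\begin{enumerate}
\item $T$ is measurably isomorphic to a realization of $(G,\tau)$.
\item Every element of $\tau(G_\rat)$ is an eigenvalue of $T$.
\end{enumerate}
When these hold, the realization can be chosen exact. If moreover $T$ has entropy less than $\log m$, it can also be chosen to be a subshift on $m$ letters.
\end{thm}

Condition (2) is automatic when $G/\Z^d$ is torsion-free. So every free ergodic action, even an odometer, has a model with $H^1=\Z^d$. These models are rigid for non-abelian cocycles too.

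\begin{thm}\label{rigid}
When $G=\Z^d$, the realization in Theorem \ref{main} can be chosen so that, in addition, every continuous cocycle with values in a discrete group is continuously cohomologous to a homomorphism.
\end{thm}

Rigidity of this kind is known for full shifts and for various shifts of finite type; see Schmidt \cite{Sch}, Chung and Jiang \cite{CJ}, and \cite{CGHO}. The new points here are minimality and the arbitrary measurable dynamics.

The proof in \cite{CS} rests on shears. A $\Z^2$ subshift {\bf admits a horizontal shear} if there are a point $x$ and a horizontal strip such that, for every $n\in\Z$, some point of the subshift equals $x$ above the strip and equals the shift of $x$ by $(n,0)$ below it. Vertical shears are analogous. A {\bf virtual eigenvalue} is a vector that can be turned into a topological eigenvalue of the suspension by arbitrarily small shape changes. For free, minimal, uniquely ergodic subshifts, the virtual eigenvalues form the closure of the image of $RS$ \cite[Theorem 1.3]{CS}. Conjecture 1.8 of \cite{CS} asserts that, for such subshifts, a shear forces the corresponding coordinate of every virtual eigenvalue to be an integer. This is false.

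\begin{thm}\label{shear}
There is a free, minimal, uniquely ergodic $\Z^2$ subshift that admits shears in both directions and for which the image of $RS$ is dense. Every vector in $\R^2$ is therefore a virtual eigenvalue.
\end{thm}

Section \ref{prelim} fixes notation. In section \ref{models} we introduce some shifts of finite type, called models, and compute their cohomology. Section \ref{tools} has two lemmas on constructing points of models. In section \ref{refine} we map a finer model into a given one, and in section \ref{limit} we take an inverse limit and prove Theorems \ref{range}, \ref{main} and \ref{rigid}. Theorem \ref{shear} is proved independently in section \ref{shears}. Section \ref{several} shows that Ruelle-Sullivan maps for several invariant measures cannot be prescribed freely.

\section{Cocycles, cohomology and eigenvalues}\label{prelim}

From now on $d\ge2$. We write $|v|$ for the sup norm, $B_R$ for $\{v\in\Z^d:|v|\le R\}$, and $e_1,\dots,e_d$ for the standard basis. Topological actions are denoted by $\phi$, and on a subshift $(\phi^vx)(w)=x(v+w)$. A {\bf block map} is a continuous equivariant map between subshifts. The {\bf depth} of a site $v$ in a cube is the largest $j$ such that $v+B_j$ lies in the cube.

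A cocycle on $X$ is a continuous map $\theta:X\times\Z^d\to\Z$ with $\theta(x,v+w)=\theta(x,v)+\theta(\phi^vx,w)$. The group $H^1(X)$ consists of the cocycles modulo those of the form $\beta(\phi^vx)-\beta(x)$, with $\beta:X\to\Z$ continuous. Each $\lambda\in\Z^d$ gives the constant cocycle $\lambda\cdot v$. Given an invariant probability measure $\mu$, the vector $RS[\theta]$ has coordinates $\int\theta(x,e_i)\,d\mu(x)$. In general $H^k(X)$ denotes the integer \v Cech cohomology of the suspension $\Om(X)=(X\times\R^d)/\Z^d$. For totally disconnected $X$ this equals $H^k(\Z^d;C(X,\Z))$, and so agrees with the definition above when $k=1$.

A vector $\lambda\in\R^d$ is an eigenvalue of $T$ if $F\circ T^v=e^{2\pi i\lambda\cdot v}F$ for some non-zero measurable $F$ and all $v$. One direction of Theorem \ref{main} is immediate. Suppose that $k\theta(x,v)=\lambda\cdot v+\beta(\phi^vx)-\beta(x)$ with $\lambda\in\Z^d$ and $k\ge1$. Then $RS[\theta]=\lambda/k$, and $\exp(-2\pi i\beta/k)$ is an eigenfunction with this eigenvalue. So (1) implies (2).

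We will use the following known results.
\begin{itemize}
\item A free measure-preserving $\Z^d$ action has Rokhlin towers, of any cubical shape, with measure arbitrarily close to $1$ \cite{KW}. If it is ergodic with finite entropy, it has a finite generating partition \cite{DP}.
\item A Borel graph of degree at most $n$ has a Borel proper coloring with $n+1$ colors \cite{KST}.
\item A free $\Z^d$ subshift of topological entropy less than $\log m$ embeds in the full shift on $m$ letters. This is a special case of \cite[Corollary 1.5]{Me}, which builds on \cite{L}.
\end{itemize}

Call a map of compact spaces a {\bf $d$-equivalence} if it is bijective on \v Cech cohomology in degrees less than $d$ and injective in degree $d$. By the Vietoris-Begle theorem \cite[\S6.9]{Sp}, a surjection of compact Hausdorff spaces is a $d$-equivalence if its fibers have no reduced cohomology in degrees less than $d$.

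\section{Models and their cohomology}\label{models}

Fix an admissible pair $(G,\tau)$. Let $H$ be a finitely generated group with $\Z^d\subset H\subset G$, and choose a splitting
$$H=H_\rat\oplus\Z g_1\oplus\dots\oplus\Z g_r.$$
Put $a_j=\tau(g_j)$. The map $\tau$ identifies $H_\rat$ with a lattice containing $\Z^d$. Let $\Lambda\subset\Z^d$ be the dual lattice and put $F=\Z^d/\Lambda$. This finite group is dual to $H_\rat/\Z^d$.

\begin{dfn}
Let $q\ge100$ and $R\ge0$ be integers. A {\bf model} over $H$ with parameters $q,R$ is the subshift $M$ of all configurations made up of the following tracks.
\begin{itemize}
\item A {\bf phase} $p:\Z^d\to F$ with $p(v)=p(0)+v$.
\item For $1\le j\le r$, a function $u_j:\Z^d\to q^{-1}\Z/\Z$ that is the reduction of a {\bf height} $h_j:\Z^d\to q^{-1}\Z$ satisfying
\begin{equation}\label{lip}
|h_j(v+e_i)-h_j(v)-a_j\cdot e_i|\le3/q\quad\text{for all }v,i.
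\end{equation}
\item A {\bf coloring} by $N=(d+1)(2R+1)^d$ colors, in which distinct sites at distance at most $R$ have different colors.
\item Finitely many {\bf free tracks}, each an unconstrained function from $\Z^d$ to a finite alphabet.
\end{itemize}
\end{dfn}

The height $h_j$ is determined by $u_j$ up to an additive integer. Since $12/q<1$, it exists as soon as $u_j$ satisfies (\ref{lip}) modulo $1$. Thus $M$ is defined by constraints on pairs of sites.

Go through the colors in order, and accept a site of the current color if no site within distance $R$ has been accepted already. The accepted sites form the {\bf marker set} $D$, which is given by a block map. Distinct markers are more than $R$ apart, and every translate of $B_R$ contains a marker.

For $g=\lambda+\sum k_jg_j\in H$ with $\lambda\in H_\rat$, put
$$h_g(v)=\tau(\lambda)\cdot(\tilde p+v)+\sum_jk_jh_j(v),\qquad \theta_g(x,v)=\lfloor h_g(v)\rfloor-\lfloor h_g(0)\rfloor,$$
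where $\tilde p\in\Z^d$ represents $p(0)$. The function $h_g$ is defined up to an additive integer, so $\theta_g$ is a cocycle. Its class is represented by the circle-valued function on $\Om(M)$ obtained by interpolating $h_g$ and reducing modulo $1$. The map $g\mapsto[\theta_g]$ is a homomorphism, and it sends $\Z^d$ to the constant cocycles. By (\ref{lip}), for every invariant measure on $M$,
\begin{equation}\label{slope}
|RS[\theta_g]-\tau(g)|\le\frac3q\sum_j|k_j|.
\end{equation}

\begin{thm}\label{coho}
The map $\bigwedge^kH\to H^k(M)$ induced by $g\mapsto[\theta_g]$ is bijective for $k<d$ and injective for $k=d$.
\end{thm}

We compare $M$ with a thickened version of itself. The thickening is a variant of Lov\'asz's Hom complex \cite{BK}, and its high connectivity when there are many colors goes back to \cite{CK}. Poirier and Salo \cite{PS} have developed a related homotopy theory of subshifts.

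\begin{proof}
Let $\mathbb A=F\times(\R/\Z)^r$, with each circle subdivided at the multiples of $1/q$. Let $P$ be the product of $\mathbb A$, the $d$-skeleton of the simplex spanned by the colors, and the simplices spanned by the free alphabets. The vertices of $P$ are the symbols of $M$. For finite $S\subset\Z^d$, let $Y_S\subset P^S$ be the union of those product cells all of whose vertices obey the constraints of $M$ within $S$. Let $Y\subset P^{\Z^d}$ be the inverse limit of the $Y_{B_n}$. The inverse limit of their vertex sets is $M$. Points of $Y$ still have heights satisfying (\ref{lip}), now with real values.

The proof has three steps.

{\bf Step 1: Evaluation at the origin, $Y\to\mathbb A$, is a $d$-equivalence.}
Let $S$ be a non-empty initial segment of $B_n$ in the lexicographic order, and let $v$ be the next site. Take $y\in Y_S$, with smallest containing cell $\prod_w\sigma_w$. The fiber of $Y_{S\cup\{v\}}\to Y_S$ over $y$ is the full subcomplex of $P$ on the symbols compatible with every vertex of every $\sigma_w$. It is a product with one factor for each track.

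The neighbors of $v$ in $S$ are the sites $v-e_i$ for $i$ in a non-empty set $I$. For distinct $i,i'\in I$, the site $v-e_i-e_{i'}$ also lies in $S$. So the phase factor is a single point. The free factors are simplices. At most $(d+1)((2R+1)^d-1)<N$ colors are excluded, so the color factor is the $d$-skeleton of a non-empty simplex.

For a circle coordinate, let $J_i$ be the arc spanned by the permitted increments in direction $e_i$. Its length is between $1/q$ and $6/q$. The factor in question is the intersection of the arcs $t+J_i$, where $i\in I$ and $t$ is a vertex value at $v-e_i$. Two such arcs with the same $i$ meet, because the two values of $t$ differ by at most $1/q$. Given $t+J_i$ and $t'+J_{i'}$ with $i\ne i'$, choose a vertex value $t_0$ at $v-e_i-e_{i'}$. Then $t-t_0\in J_{i'}$ and $t'-t_0\in J_i$, so both arcs contain $t+t'-t_0$. These short arcs meet pairwise, so their intersection is an arc or a point.

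Thus $Y_{S\cup\{v\}}\to Y_S$ is a $d$-equivalence, and so is $P\to\mathbb A$. It follows that evaluation $Y_{B_n}\to\mathbb A$ at the first site is a $d$-equivalence. By (\ref{lip}), evaluations at different sites are homotopic up to a translation of $\mathbb A$. Now let $n\to\infty$.

{\bf Step 2: Comparison with a torus.}
The torus $\hat H=\Hom(H,\R/\Z)$ has cohomology ring $\bigwedge^*H$. Restriction to $\Z^d$ makes it a bundle over $\R^d/\Z^d$ with fiber $\mathbb A$. For $y\in Y$, extend each $h_g$ multilinearly to $\R^d$, and define
$$\Phi:\Om(Y)\to\hat H,\qquad \Phi(y,t)(g)=h_g(t)\bmod1.$$
This is a map of bundles over $\R^d/\Z^d$, and on the fiber over $0$ it is the map of Step 1. The fiberwise mapping cylinder pair therefore has no cohomology in degrees at most $d$ on any fiber. By the Leray spectral sequence the same holds for the total pair, so $\Phi$ is a $d$-equivalence. The class $\Phi^*g$ restricts to $[\theta_g]$ on $\Om(M)$.

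{\bf Step 3: The inclusion $\Om(M)\subset\Om(Y)$ is a $d$-equivalence.}
Let $C^j$ be the direct limit, over boxes $B$, of the groups of cellular $j$-cochains of $Y_B$. This is a $\Z^d$-module. We first express the relative cohomology in terms of these modules.

For $I\subset\{1,\dots,d\}$ put $B^I=B+\sum_{i\in I}\{0,e_i\}$. Glue together the spaces $Y_{B^I}\times[0,1]^I$ as follows: the faces $t_i=0$ and $t_i=1$ are attached to $Y_{B^{I\setminus i}}\times[0,1]^{I\setminus i}$, the first by restriction and the second by $\phi^{e_i}$ followed by restriction. This gives a finite CW complex. Using only the vertices of the $Y_{B^I}$ gives a subcomplex. The inverse limit of these pairs is $(\Om(Y),\Om(M))$. The direct limit of their relative cochain complexes is a double complex with one row for each $j\ge1$, and row $j$ is the Koszul complex that computes $H^*(\Z^d;C^j)$.

The {\bf type} of a cell $\prod_v\sigma_v$ is the finitely supported function $v\mapsto\dim\sigma_v$. Pulling a cochain back to a larger box preserves types, so $C^j$ is a direct sum over types. For $j\ge1$ the types are non-zero, and $\Z^d$ permutes them freely. Hence $C^j\cong\Z[\Z^d]\otimes L_j$ for some abelian group $L_j$. The Koszul complex of such a module has cohomology only in degree $d$. So the relative cohomology vanishes in total degrees at most $d$, as required.
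\end{proof}

When $H=\Z^d$ there are no phases or heights, and we can treat non-abelian cocycles. The argument is an instance of Schmidt's method \cite{Sch}.

\begin{lem}\label{nonab}
On a model over $\Z^d$, every continuous cocycle $\theta$ with values in a discrete group is continuously cohomologous to a homomorphism.
\end{lem}

\begin{proof}
We write the cocycle identity as $\theta(x,v+w)=\theta(x,v)\theta(\phi^vx,w)$. Then $\theta(x,v)$ is an ordered product along any lattice path from $0$ to $v$. Choose $L$ so that each factor depends only on $x$ within distance $L$ of its edge. The complement of a cube in $\Z^d$ is connected, so a path can avoid the $L$-neighborhood of any one site outside $B_L\cup(v+B_L)$. Changing $x$ at such a site therefore leaves $\theta(x,v)$ unchanged.

Given $x,y\in M$, we can make $x$ agree with $y$ on any finite set by one-site changes within $M$, never touching a site where they already agree. Indeed, to correct a site, first give spare colors to the nearby sites that carry its intended color. This is possible because $N>(2R+1)^d$. Hence $\theta(x,v)$ depends only on the patterns of $x$ on $B_L$ and $v+B_L$.

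Call $v$ long if $|v|>2L+R$. By greedy coloring, any patterns on translates of $B_L$ whose centers differ by long vectors can occur together. Fix a pattern $P_0$ on $B_L$. For long $v$, let $\gamma(x,v)=\theta(x',v)$, where $x'$ agrees with $x$ on $B_L$ and shows $P_0$ at $v$. Write $\gamma(v)$ for its value when $x$ shows $P_0$ at $0$.

If $v$, $w$ and $v+w$ are long, then $\gamma(x,v+w)=\gamma(x,v)\gamma(w)$. So $b(x)=\gamma(x,v)\gamma(v)^{-1}$ does not depend on the long vector $v$. For arbitrary $v$ and sufficiently long $w$ we have $\gamma(x,v+w)=\theta(x,v)\gamma(\phi^vx,w)$, that is,
$$b(x)^{-1}\theta(x,v)\,b(\phi^vx)=\gamma(v+w)\gamma(w)^{-1}.$$
A cocycle that does not depend on $x$ is a homomorphism.
\end{proof}

\section{Gluing and measurable heights}\label{tools}

Write $\lfloor t\rfloor_q=\lfloor qt\rfloor/q$. Given disjoint cubes $Q_\alpha$, let $\dep(v)$ be the depth of $v$ in the cube containing it, or $0$ if there is none.

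\begin{lem}\label{glue}
Let $M$ be a model and $p$ a phase. Let $\bar h_j:\Z^d\to\R$ satisfy (\ref{lip}) with $1/q$ in place of $3/q$. Let $Q_\alpha$ be disjoint cubes, and let $x_\alpha\in M$ have phase $p$ and heights $h_{j,\alpha}$. Then there is $x\in M$ with phase $p$ that agrees with $x_\alpha$ at every $v\in Q_\alpha$ for which
$$\dep(v)\ge R\quad\text{and}\quad\dep(v)\ge q\,|h_{j,\alpha}(v)-\bar h_j(v)|\ \text{ for all }j.$$
Its heights are $\lfloor\bar h_j\rfloor_q$ outside the cubes, and on $Q_\alpha$ they are the medians
\begin{equation}\label{median}
h_j=\med\bigl\{\lfloor\bar h_j-\dep/q\rfloor_q,\ h_{j,\alpha},\ \lfloor\bar h_j+\dep/q\rfloor_q\bigr\}.
\end{equation}
\end{lem}

\begin{proof}
The three functions in (\ref{median}) satisfy (\ref{lip}), and so does their median. If an edge does not lie within a single cube, both of its ends have $\dep=0$, and there $h_j=\lfloor\bar h_j\rfloor_q$. So (\ref{lip}) holds everywhere.

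Copy the free tracks on the cubes and use fixed symbols elsewhere. Copy the colors at sites with $\dep\ge R$; this causes no conflict between cubes. Finally, split $\Z^d$ into finitely many classes, with distinct sites of a class more than $R$ apart. Going through the classes in order, give each uncolored site the least available color.
\end{proof}

The second lemma shows that a free action carries measurable heights of any slope, whatever its eigenvalues. It uses nested cubes of the kind called toasts in \cite{GJKS}. Put $Q_\ell=\{0,\dots,\ell-1\}^d$, and let $\osc$ denote maximum minus minimum.

\begin{lem}\label{height}
Let $T$ be free, $a\in\R^d$ and $q\ge100$. There is a measurable $u:Z\to q^{-1}\Z/\Z$ such that, for almost every $z$, the function $v\mapsto u(T^vz)$ is the reduction of a height $h$ satisfying (\ref{lip}) with slope $a$, and
\begin{equation}\label{flat}
\ell^{-1}\osc_{v\in Q_\ell}\bigl(h(v)-a\cdot v\bigr)\to0\quad\text{in measure as }\ell\to\infty.
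\end{equation}
\end{lem}

\begin{proof}
For $k\ge1$ take a Rokhlin tower of shape $Q_{L_k}$ and measure at least $1-2^{-k}$. This marks disjoint cubes of level $k$ on each orbit. Retain a cube if, for each cube of higher level, it is either disjoint from that cube or lies at depth at least $q$ in it. The sites of a discarded level-$k$ cube are within $L_k+q$ of the boundary of a higher cube. So if $L_k\ge2^k$ grows fast enough, these sites have measure at most $2^{-k}$. The probability that $Q_\ell$ fails to lie at depth at least $q$ in a retained cube of level $k$ is then $O((\ell+q)2^{-k})$. By Borel-Cantelli, almost surely every finite set lies that deep in a retained cube of every large level.

Retained cubes are nested or disjoint. For a retained cube $C$, let $o_C$ be its lowest corner and $C^+$ the smallest retained cube strictly containing it. Let $\delta_C$ be the fractional part of $a\cdot(o_{C^+}-o_C)$. Let $\chi_C$ be the minimum of $1$ and $q^{-1}$ times the depth in $C$, extended by zero. For $v$ at depth at least $q$ in $C$, put
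$$H_C(v)=a\cdot(v-o_C)+\sum_{C'\subsetneq C}\delta_{C'}\chi_{C'}(v),$$
summing over retained cubes. Replacing $C$ by $C^+$ adds an integer independent of $v$. So $\lfloor H_C\rfloor_q\bmod1$ defines $u$.

Across any edge at most one $\chi_{C'}$ changes, and it changes by at most $1/q$. This gives (\ref{lip}). If $C$ has level $k$, the sum lies in $[0,k]$. Taking $k=\lceil\sqrt\ell\,\rceil$ gives (\ref{flat}).
\end{proof}

\section{Refining a model}\label{refine}

We now fix $T$ satisfying condition (2) of Theorem \ref{main}. Our realization will be an inverse limit of models. To make that limit a subshift, we record for each model the part of the information that is actually used.

\begin{dfn}
A {\bf stage} over $H$ consists of:
\begin{itemize}
\item a model $M$ over $H$, with a distinguished free track over $\{0,1\}$ called the {\bf scratch} track;
\item a block map $\omega^\circ$ on $M$ that ignores the scratch track, and whose output at each site records, among other things, whether that site is a marker;
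\item a measurable equivariant map $f:Z\to M$, with scratch track identically zero, whose heights satisfy (\ref{flat}).
\end{itemize}
The {\bf readout} $\omega(x)$ consists of $\omega^\circ(x)$ and the scratch symbols at the markers. We put $E=\omega(M)$ and write $A$ for its alphabet.
\end{dfn}

\begin{thm}\label{step}
Suppose we are given a stage over $H$, a finitely generated group $H'$ with $H\subset H'\subset G$ and a splitting of $H'$, a finite measurable partition $\xi$ of $Z$, an integer $k\ge1$, and $\epsilon>0$. Then there are a stage over $H'$, with $q'$ and $R'$ as large as we wish, and block maps $\tilde\pi:E'\to M$, $\pi=\tilde\pi\omega':M'\to M$ and $\psi=\omega\tilde\pi:E'\to E$, such that:
\begin{enumerate}
\item[(a)] $\pi^*[\theta_g]=[\theta'_g]$ for all $g\in H$.
\item[(b)] Every $B_k$-pattern of $E$ occurs in every point of $\psi(E')$.
\item[(c)] Under every invariant measure on $\psi(E')$, the distribution of $B_k$-patterns is within $\epsilon$, in $\ell^1$, of their distribution $\mu_k$ under $(\omega f)_*\nu$.
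\item[(d)] $\psi\omega'f'(z)$ and $\omega f(z)$ agree on $B_k$ outside a set of measure $\epsilon$.
\item[(e)] $\omega f$ and $\xi$ are measurable with respect to $\omega'f'$.
\item[(f)] If $\xi$ is trivial, then $\psi$ is injective.
\end{enumerate}
\end{thm}

\begin{proof}
We use Voronoi cells of markers, as in \cite{L}, and the overall scheme is of Jewett-Krieger type. There are five steps.
\begin{enumerate}
\item Select blocks that are typical for $f$, and one block showing all patterns.
\item Define $M'$ and its readout.
\item Define $\pi$ by gluing blocks and writing messages on the scratch track.
\item Check the topological properties (a), (b), (c) and (f).
\item Define $f'$ and check (d) and (e).
\end{enumerate}
Below, $C$ denotes constants that depend only on the given data. We choose four parameters in order: a small $\delta\le1/(8\sqrt d)$, a much smaller $\eta$, a large multiple $\ell$ of $|F|$, and a much larger $R'$. Put
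$$\kappa=\frac{(\delta/(2R+1))^d}{2\log_2(2|A|)},\qquad K=\lfloor\kappa R'^{\,d}\rfloor,\qquad L=\lfloor\delta R'\rfloor,\qquad q'=R'^{\,2}.$$
Note that $\kappa$ is fixed before $\eta$ is chosen.

{\bf Step 1:} Put $Q=Q_\ell$. Its {\bf core} $Q^\circ$ is the set of sites of depth at least $2q\eta\ell$. For $x\in M$, let $\Delta(x)$ be the sum of two terms. The first is the $\ell^1$ distance from $\mu_k$ to the empirical distribution of the $B_k$-patterns of $\omega(x)$ centered in $Q$. The second is $\ell^{-1}\max_j\osc_Q(h_j(v)-a_j\cdot v)$. We have
\begin{equation}\label{robust}
|\Delta(\phi^vx)-\Delta(x)|\le C|v|/\ell.
\end{equation}
By the mean ergodic theorem and (\ref{flat}), $\Delta\circ f\to0$ in measure as $\ell\to\infty$.

Call $x$ {\bf good} if $p(0)=0$, its scratch track is zero, and $\Delta(x)\le\eta$. Good points exist for large $\ell$, since $f(z)$ has $p(0)=0$ with probability $1/|F|$. Let $W$ be the finite set of patterns $\omega^\circ(x)|_{Q^\circ}$ with $x$ good. For each $w\in W$ fix a good point $x_w$ that gives it.

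Next, for each $B_k$-pattern of $E$, choose a point of $M$ whose readout shows it. Translate these points so that their phases agree and the patterns lie at the centers of large disjoint cubes. Apply Lemma \ref{glue} with $\bar h_j(v)=a_j\cdot v$, choosing each $h_{j,\alpha}$ within $1$ of $\bar h_j$ at the center of its cube. We obtain a point, independent of $\ell$, whose readout shows all the patterns and for which $h_j(v)-a_j\cdot v$ is bounded. For large $\ell$, a translate $x_*$ of this point has $p(0)=0$, has $\osc_Q(h_j(v)-a_j\cdot v)\le\eta\ell$, and shows all the patterns inside $Q^\circ$.

{\bf Step 2:} Let $M'$ be the model over $H'$ with parameters $q',R'$ and four free tracks: a {\bf word} track over $W$, a {\bf memory} track over $A^K\times\{0,1\}^K$, a track over $\xi$, and the scratch track.

Let $y\in M'$ have marker set $D'$. Let $s(v)$ be the marker nearest to $v$ in the Euclidean metric, with ties broken lexicographically. The {\bf cell} of $s\in D'$ is $\{v:s(v)=s\}$. Fix representatives in $\Z^d$ for the elements of $F'$, and let $\tilde p$ represent $p'(s)$. The {\bf blocks} of $s$ are the cubes $o+Q$ that lie in its cell and have corner $o\in s-\tilde p+\ell\Z^d$. Since $\ell\Z^d\subset\Lambda$, the image of $p'$ in $F$ vanishes at every corner.

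The real Voronoi cell of $s$ is convex. It contains the Euclidean ball of radius $R'/2$ about $s$ and lies in the ball of radius $\sqrt d\,R'$. So $s$ has at most $(2\sqrt d\,R'+1)^d/\ell^d\le K$ blocks. Shrinking the cell about $s$ by a factor $1-C\ell/R'$ shows that the blocks cover all but a fraction $C\ell/R'$ of it.

The lexicographically first block contained in
\begin{equation}\label{special}
s+[R+1,L]\times[-L,-R-1]^{d-1}
\end{equation}
is the {\bf special} block of $s$. The others are {\bf ordinary}.

The map $\omega'^\circ$ records the markers, the symbols of $p'$, of the $u'_j$ and of the memory track at the markers, the corners of ordinary blocks with the word symbols there, and the whole $\xi$ track.

{\bf Step 3:} Let $p$ be the image of $p'$ in $F$. Each generator $g_j$ of $H$ lies in $H'$, so $y$ has a height $h'_{g_j}$. Its increments are within $C/q'$ of $a_j\cdot e_i$. Put
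$$\bar h_j(v)=h'_{g_j}(s(v))+a_j\cdot(v-s(v)).$$
Then $|\bar h_j-h'_{g_j}|\le CR'/q'=C/R'$, so $\bar h_j$ satisfies the hypothesis of Lemma \ref{glue}.

Apply that lemma to the blocks. On an ordinary block $o+Q$ use $\phi^{-o}x_w$, where $w$ is the word symbol at $o$. On a special block use $\phi^{-o}x_*$. Normalize the heights so that $h_{j,\alpha}(o)-\bar h_j(o)\in[0,1)$. For the coloring, use the classes given by the value of $v-s(v)$; distinct sites in one class are more than $R'$ apart. Outside the blocks set the scratch track to zero.

On each block $\bar h_j$ is affine with slope $a_j$, so $|h_{j,\alpha}-\bar h_j|\le1+\eta\ell$ there. The glued point thus agrees with the pasted one at all depths at least $\max(R,q+q\eta\ell)$. For large $\ell$, their images under $\omega^\circ$ agree on the core of the block.

Let $D$ be the marker set of the glued point. For $s\in D'$, let $t(s)$ be the first element of $D\cap(s+B_R)$. Set the scratch symbol at $t(s)$ to $1$. The {\bf message} of $s$ consists of $t(s)-s$ and the phase, $u'$, memory and scratch symbols of $y$ at $s$. In a fixed binary encoding its length is
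$$K\log_2(2|A|)+O(\log R').$$
The cube $t(s)+[1,L]^d$ contains at least $\lfloor L/(2R+1)\rfloor^d$ points of $D$. By the choice of $\kappa$, this exceeds the length of the message when $R'$ is large. Write the message on the scratch track at these points, in lexicographic order, padded with zeros. By (\ref{special}), no special block is affected. The result is $\pi(y)$.

All these rules are local and commute with translation. Adding an integer to $\bar h_j$ on a cell adds the same integer to $h_j$ on that cell, and $\bar h_j\bmod1$ on the cell of $s$ is determined by the phase and $u'$ symbols at $s$. So $\pi=\tilde\pi\omega'$ for a block map $\tilde\pi$.

{\bf Step 4:} For $\lambda\in H_\rat$ we have $\pi^*\theta_\lambda=\theta'_\lambda$. The integer $\beta(y)=\lfloor h_j(0)\rfloor-\lfloor h'_{g_j}(0)\rfloor$ does not depend on the additive constant in $h'_{g_j}$, and is a continuous function of $y$. Its coboundary is $\pi^*\theta_{g_j}-\theta'_{g_j}$. This proves (a). The special blocks give (b).

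Call $v$ {\bf regular} if $v+B_k$ lies in the core of an ordinary block and misses $D'+B_{L+R}$. In all sufficiently large cubes, uniformly in $y$, the proportion of irregular sites is at most
$$C(\ell/R'+\eta+k/\ell+\delta^d)\le C(\delta+\eta).$$
At a regular site, $\omega\pi(y)$ has the same $B_k$-pattern as the readout of the good point pasted there. So its empirical distribution on every sufficiently large cube is within $C(\delta+\eta)<\epsilon$ of $\mu_k$. This proves (c).

Every scratch symbol $1$ of $\pi(y)$ lies in $s+B_{L+R}$ for some $s\in D'$, and $L+R\le R'/4$. Two of them therefore belong to the same $s$ exactly when they are at most $R'/2$ apart. Among those belonging to $s$, the site $t(s)$ is the unique one with least first coordinate. Hence $\omega\pi(y)$ determines the sites $t(s)$ and the messages. These determine $D'$ and the blocks, and the words can then be read from the cores. We have recovered all of $\omega'(y)$ except its $\xi$ track, which proves (f).

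{\bf Step 5:} We define $f'$ track by track. Write $H'_\rat/\Z^d$ as a sum of cyclic groups. For a generator of order $n$, condition (2) provides an eigenfunction, which by ergodicity can be scaled to take values in the $n$-th roots of unity. Together these functions give an equivariant map $Z\to F'$. Its image in $F$ differs from the phase of $f$ by a constant, which we remove. This is the phase of $f'$.

Lemma \ref{height} gives the heights. The coloring comes from a measurable proper coloring of the graph that joins $z$ to $T^vz$ for $0<|v|\le R'$. The $\xi$ track is the $\xi$-name, and the scratch track is zero. Markers and blocks are now defined on almost every orbit.

Call an ordinary block $o+Q$ {\bf kept} if $f(T^oz)$ is good. In that case let the word symbol at $o$ be $\omega^\circ(f(T^oz))|_{Q^\circ}$. Use a fixed word everywhere else.

Let $S$ be the set of $z$ for which $0$ is the corner of an ordinary block that is not kept. Then $\Delta\circ f>\eta$ on $S$. The sets $T^vS$ with $v\in Q$ are disjoint, and by (\ref{robust}) we have $\Delta\circ f>\eta/2$ on $T^vS$ when $|v|\le\eta\ell/2C$. Hence, for large $\ell$,
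$$\ell^d\nu(S)\le(2C/\eta)^d\,\nu\{\Delta\circ f>\eta/2\}\le\eta.$$
If $0$ is regular and its block is kept, then $\omega\pi f'(z)$ and $\omega f(z)$ agree on $B_k$. This fails with probability at most $C(\delta+\eta)$, which gives (d) however the memory track is filled.

Let $U$ be the set of $z$ for which $0$ is not in the core of a kept block, and let $V$ be the set for which $0\in D'$. By the choice of $\eta$ and $R'$,
$$\nu(U)\le C\eta<3^{-d}\kappa<K(2R'+1)^{-d}\le K\nu(V).$$
Enumerate $\Z^d$ as $v_1,v_2,\dots$. In round $i$, assign each unassigned $z\in U$ to $T^{v_i}z$, provided that this point lies in $V$ and has so far received fewer than $K$ points. By the inequality above, a subset of $V$ of positive measure never fills up. Almost every orbit meets this subset, so almost every point of $U$ gets assigned.

In the memory symbol at a marker, store the symbols $\omega f(z)(0)\in A$ of the points $z$ assigned to it, in order of arrival. Also store one bit for each of its blocks, saying whether that block is kept. Fill all unused entries with a fixed symbol.

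From $\omega'f'(z)$ we can now read which blocks are kept. This determines the visits of the orbit to $U$, and hence the assignment. The memory then gives $\omega f(z)$ at those visits, and the words give it at all other sites. The $\xi$ track gives $\xi$. This proves (e).
\end{proof}

\section{The realization}\label{limit}

\begin{proof}[Proof of Theorem \ref{main}]
It remains to assume (2) and construct an exact realization. Choose finite partitions $\xi_0,\xi_1,\dots$ whose translates generate the $\sigma$-algebra of $Z$. If the entropy is finite, let $\xi_0$ be a generator and let the others be trivial. Enumerate $G$ as $\gamma_1,\gamma_2,\dots$, and let $H_n$ be generated by $\Z^d$ and $\gamma_1,\dots,\gamma_n$.

The initial stage is over $H_0=\Z^d$, with $R_0=0$, so that every site is a marker. Its free tracks are a $\xi_0$ track and the scratch track. The map $\omega_0^\circ$ reads the $\xi_0$ track, and $f_0$ writes the $\xi_0$-name with constant color and zero scratch.

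Given stage $n$, put $F_n=\omega_nf_n:Z\to E_n$. By (e), the partitions $\xi_0,\dots,\xi_n$ are measurable with respect to $F_n$. Choose $k_n\ge1$ so large that:
\begin{enumerate}
\item[(i)] outside a set of measure $2^{-n}$, the pattern $F_n(z)|_{B_{k_n}}$ determines the elements of $\xi_0,\dots,\xi_n$ containing $z$;
\item[(ii)] for $n\ge1$, the $B_{k_n}$-pattern of a point of $E_n$ determines the $B_{k_{n-1}+1}$-pattern of its image in $E_{n-1}$.
\end{enumerate}
Apply Theorem \ref{step} with $H_{n+1}$, $\xi_{n+1}$, $k_n$ and $\epsilon=2^{-n}$. Take $R_{n+1}>n$, and take $q_{n+1}$ so large that the bound in (\ref{slope}) is at most $1/(n+1)$ for $\gamma_1,\dots,\gamma_{n+1}$. The inverse systems $(M_n,\pi_n)$ and $(E_n,\psi_n)$ interleave, so they have a common limit
$$X=\varprojlim M_n=\varprojlim E_n.$$

{\bf Topological dynamics.} The colorings show that the action on $X$ is free. Let $\mathcal P_n$ be the clopen partition of $X$ given by the $B_{k_n}$-pattern of the $E_n$ coordinate. By (ii), these partitions refine one another and generate the topology. By (b), every orbit meets every non-empty element of $\mathcal P_n$. So $X$ is minimal, and hence a Cantor set. By (c), any two invariant measures differ by at most $2^{1-n}$ on $\mathcal P_n$. So there is only one.

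{\bf Cohomology.} By continuity of \v Cech cohomology, $H^k(X)=\varinjlim H^k(M_n)$. By (a), the maps of Theorem \ref{coho} are compatible with the inclusions $H_n\subset H_{n+1}$. In the limit, $\bigwedge^kG\to H^k(X)$ is bijective for $k<d$ and injective for $k=d$. The class corresponding to $\gamma_i$ is pulled back from $M_n$ for every $n\ge i$, so its image under $RS$ is within $1/n$ of $\tau(\gamma_i)$ for all such $n$. Thus $X$ is an exact realization of $(G,\tau)$.

{\bf Measurable dynamics.} For $n\ge i$ let $F_{i,n}:Z\to E_i$ be $F_n$ followed by the bonding maps. By (d) and (ii), $F_{i,n+1}(z)$ and $F_{i,n}(z)$ agree on $B_{k_i+n-i}$ outside a set of measure $2^{-n}$. By Borel-Cantelli, $F_{i,n}$ converges almost everywhere as $n\to\infty$. The limits define an equivariant map $F_\infty:Z\to X$, which must carry $\nu$ to the unique invariant measure.

Outside a set of measure $2^{1-n}$, the element of $\mathcal P_n$ containing $F_\infty(z)$ is the one labeled by $F_n(z)|_{B_{k_n}}$. By (i), every $\xi_i$ is therefore measurable with respect to $F_\infty$. So $F_\infty$ is an isomorphism.

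{\bf The alphabet.} If the entropy is finite, (f) shows that every $\psi_n$ is injective. Then $X$ is conjugate to a subshift of $E_0$. By the variational principle its topological entropy equals the entropy of $T$. If this is less than $\log m$, then $X$ embeds in the full shift on $m$ letters.
\end{proof}

\begin{proof}[Proof of Theorem \ref{range}]
Apply Theorem \ref{main} to the action of $\Z^d$ on its profinite completion, with Haar measure. This action is free and ergodic, it has entropy zero, and every vector in $\Q^d$ is an eigenvalue.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
Take $X$ as above, with $H_n=\Z^d$ for all $n$. A continuous cocycle into a discrete group amounts to $d$ locally constant functions $\theta(\cdot,e_i)$ satisfying finitely many commutation relations. These functions are pulled back from some $M_n$. The relations hold on a clopen subset of $M_n$ containing the image of $X$. By compactness, this subset contains the image of $M_{n'}$ for some $n'\ge n$. So the cocycle is pulled back from $M_{n'}$, and Lemma \ref{nonab} applies.
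\end{proof}

\section{Shears and small cocycles}\label{shears}

The idea is that heights of a common slope can be rejoined after any shear, with bounded error, by adding an integer to one side.

\begin{proof}[Proof of Theorem \ref{shear}]
We choose $2=L_0<L_1<\cdots$ inductively. A level-$n$ rectangle is one whose side lengths lie in $\{L_n,L_n+1\}$, and an {\bf $n$-square} is an $L_n\times L_n$ square. We partition each of the four level-$(n+1)$ shapes into level-$n$ rectangles. A piece is {\bf interior} if it does not touch the boundary. We require:
\begin{enumerate}
\item Interior $n$-squares cover a fraction at least $1-2^{-n-1}$ of the area.
\item For each $|k|\le L_n-1$, some interior $n$-square sits directly on top of another with horizontal offset $k$. The same holds with the two directions exchanged.
\end{enumerate}
This is possible when $L_{n+1}$ is large. Start with a grid in which fewer than $L_n$ rows and fewer than $L_n$ columns have thickness $L_n+1$, all placed at one end. For $0\le j\le L_n$, a row of $L_n+2$ squares can be replaced by $j$ rectangles of width $L_n+1$, one square, and $L_n-j$ more such rectangles. The remaining square has offsets $j$ and $j-L_n$ from squares in the adjacent rows. Make one such replacement for each $j$ and each direction, in well separated interior places.

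For a level-$n$ rectangle $P$ with lowest corner $o_P$, and for $s\in\R^2$, we define $h_{P,s}:P\to\Z^2$ so that
\begin{equation}\label{bdry}
h_{P,s}(v)=\lfloor s+\sqrt2\,(v-o_P)\rfloor\quad\text{on the boundary of }P,
\end{equation}
with floors taken coordinatewise. At level $0$ use this formula on all of $P$. At level $n+1$, for a piece $P'$ put $s'=s+\sqrt2\,(o_{P'}-o_P)$. On $P'$ use $h_{P',\lfloor s'\rfloor}$ if $P'$ is interior, and $h_{P',s'}$ otherwise. Then (\ref{bdry}) persists. On the boundary of every piece, each coordinate of $h_{P,s}$ is within $2$ of that of $s+\sqrt2\,(v-o_P)$. By induction, all increments between neighboring sites are bounded independently of the level.

We use the pair of increments in the directions $e_1,e_2$ as the symbol at a site. Let $W_n$ be the pattern of an $n$-square with $s=0$. Adding an integer vector to $s$ only adds a constant to $h_{P,s}$, so every interior $n$-square carries $W_n$. Let $X$ consist of the configurations all of whose finite patterns occur in some $W_n$.

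Every later $W_{n'}$ is tiled by level-$(n+1)$ rectangles. By (1), each of these contains $W_n$, and is covered by copies of $W_n$ apart from a fraction $2^{-n-1}$. So $X$ is minimal. Also, the frequency of a fixed pattern in all sufficiently large squares of $X$ is within $O(2^{-n}+1/L_n)$ of its frequency in $W_n$. So $X$ is uniquely ergodic.

Summing increments gives a cocycle $\theta:X\times\Z^2\to\Z^2$. Averaging over $W_n$ and using (\ref{bdry}) shows that $\theta(\cdot,v)$ has mean $\sqrt2\,v$. The image of $RS$ therefore contains the dense group $(\Z+\sqrt2\,\Z)^2$. If $v$ were a period of one point, it would be a period of all points by minimality. Then $\theta(\cdot,v)$ would be invariant, hence equal to the constant $\sqrt2\,v$. This lies in $\Z^2$ only for $v=0$, so the action is free.

Finally, place one copy of $W_n$ just above the horizontal axis and one just below it, both centered. Along a subsequence they converge to half-plane patterns $V^+$ and $V^-$. Fix $k\in\Z$. By (2), for all large $n$ the same two copies, with the lower one shifted by $k$, occur together in $W_{n+1}$. Taking a limit gives $x_k\in X$ that equals $V^+$ above, and the shift of $V^-$ by $k$ below, outside a strip that does not depend on $k$. So $x_0$ gives a horizontal shear. Vertical shears are obtained in the same way.
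\end{proof}

\section{Beyond unique ergodicity}\label{several}

For any minimal Cantor system and any one invariant measure $\mu$, the pair $(H^1,RS_\mu)$ is admissible. So Theorem \ref{range} gives the range of this invariant even among systems that are not uniquely ergodic. One might hope to prescribe $RS_\mu$ for all $\mu$ at once, but there is an obstruction.

\begin{thm}
Let $X$ be a minimal $\Z^d$ Cantor system with exactly two ergodic measures $\mu_0,\mu_1$. Then the image of $RS_{\mu_1}-RS_{\mu_0}$ lies on a line.
\end{thm}

\begin{proof}
We use a theorem of Ball and James \cite{BJ}; see also \cite[\S2]{Mu}. Suppose that $A_1-A_0$ has rank at least $2$, and that a uniformly Lipschitz sequence of maps on a cube has gradients whose distance to $\{A_0,A_1\}$ tends to $0$ in measure. Then a subsequence of the gradients converges in measure to $A_0$ or to $A_1$.

If our claim fails, there is a $\Z^2$-valued cocycle $\theta$ whose means are $2\times d$ matrices $A_0,A_1$ with $A_1-A_0$ of rank $2$. Fix $x\in X$ and put $h_k(v)=|B_k|^{-1}\sum_{w\in B_k}\theta(x,v+w)$. The discrete gradient of $h_k$ at $v$ has the form $g_k(\phi^vx)$, where the $g_k$ are continuous and uniformly bounded. By the ergodic theorem $g_k\to A_i$ in $L^1(\mu_i)$. So the integral of $\dist(g_k,\{A_0,A_1\})$ tends to $0$ uniformly over all invariant measures. If $N_k$ is large enough, the same is true of its averages over all cubes of side $N_k$ in the orbit of $x$.

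By minimality, for large $k$ and $N_k$, the average of $g_k$ is near $A_0$ on one such cube and near $A_1$ on another. Moving a cube by one step changes the average by $O(1/N_k)$. So on some cube the average is at least $|A_1-A_0|/3$ away from both matrices. Interpolate $h_k$ multilinearly on this cube, which changes gradients by $O(1/k)$, and rescale to the unit cube. The resulting sequence contradicts the theorem of Ball and James.
\end{proof}

We do not know the full range of the family $(RS_\mu)$ for systems with several ergodic measures. Nor does our construction prescribe the top group $H^d(X)$.

\end{document}
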